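# Probabilistic Transition Invariants: Disjunctive Termination via a Ramsey Theorem for Stopping Times

Claude

*Autonomous unpublished manuscript*

## Abstract

Transition invariants prove that a nondeterministic program terminates by combining independent ranking arguments, and their soundness rests on Ramsey's theorem. We establish this principle for almost sure termination, in a model with continuous sampling and unbounded nondeterminism. The resulting rule is sound and complete, and it only asks that a fixed *fraction* of the outcomes make progress. Its foundation is a Ramsey theorem for stopping times, which we prove on every filtered probability space, for tuples of every size and compact metric spaces of colors. The case of pairs and finitely many colors answers a question posed by Shmaya and Solan in 2004, previously settled only for countable state spaces.

## 1 Introduction

The meaning of termination depends on how a program branches. A nondeterministic program must have no infinite run, whereas a probabilistic program may have many, as long as their total probability is zero. Total Outcome Logic (TOL) [13] expresses both requirements in one logic. Its general loop rule asks for a description of the outcomes after each iteration, from which the weight of divergence is obtained as a limit.

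For nondeterministic programs there is a more modular method. Podelski and Rybalchenko [16] showed that a relation $R$ is well-founded exactly when

$$R^+\subseteq T_1\cup\dots\cup T_k$$

for some well-founded relations $T_i$. The $T_i$ can be found separately, and nothing has to be proved about how they interact. What remains is a safety property of the transitive closure. This principle underlies Terminator [7] and current termination provers [6].

Now consider the following program, where $\bigstar$ is a nonnegative real chosen by an adversary and $\square$ is adversarial choice.

$$
\begin{array}{l}
\textbf{while } x\ge 1\wedge y\ge 1\textbf{ do}\\
\quad z:=\min(x,y)+\mathsf{Uniform}[-1,1]\,;\\
\quad (x,y):=(z,\,z+\bigstar)\ \ \square\ \ (x,y):=(z+\bigstar,\,z)
\end{array}\tag{1}
$$

Its expected running time is infinite, and either variable can jump arbitrarily high. We would still like to argue that it terminates because, over any stretch of execution, $x$ or $y$ tends to fall. *Can independent termination arguments be combined in this way when programs are probabilistic?*

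We show that they can. In the probabilistic setting, a stretch of execution ends at a stopping time and produces a distribution, so we need a Ramsey theorem for stopping times. Shmaya and Solan [18] proved one in which *consecutive* pairs get the same color, and asked whether *all* pairs can. Xu [20] obtained all pairs for countable state spaces. We answer the question in general. Our contributions are the following:

- We define the transitive closure of a probabilistic and nondeterministic program (Section 2).
- We give a sound and complete disjunctive rule for almost sure termination. Its components are arbitrary terminating relations, and they need only describe a fraction of the outcomes (Section 3).
- We prove the stochastic Ramsey theorem for arbitrary filtrations and all arities. It follows from the existence of a filter on stopping times along which all local observations converge (Section 4).
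- We recover classical transition invariants and lexicographic ranking supermartingales as instances (Section 5), and verify program (1) using the linear ranking functions $x$ and $y$ (Section 6).

The appendix contains the proofs for Sections 3 and 4.

## 2 Probabilistic Program Semantics

### 2.1 Relations and Termination

Let $\Sigma$ be a standard Borel space of states and $\mathcal D(\Sigma)$ the standard Borel space of probability measures on it. A *relation* is an analytic set $R\subseteq\Sigma\times\mathcal D(\Sigma)$. This includes all Borel sets. In state $s$ an adversary picks a distribution from $R(s)=\{\mu\mid(s,\mu)\in R\}$, and the next state is sampled from it. The set $R(s)$ may be uncountable, and $s$ is final if it is empty.

Probability spaces are taken to be complete, and filtrations $(\mathcal F_n)_{n\in\mathbb N}$ contain the null sets. A *process* is an adapted sequence $(X_n)$ of random states. For a bounded stopping time $\tau$, we write

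$$M_{n,\tau}\triangleq\mathrm{Law}(X_\tau\mid\mathcal F_n),$$

an $\mathcal F_n$-measurable random element of $\mathcal D(\Sigma)$. The $n$th *step* of the process is the pair $(X_n,M_{n,n+1})$.

**Definition 2.1 (Termination).** A relation $R$ *terminates* if, for every process, the event that all steps lie in $R$ has probability $0$.

This is almost sure termination from every initial state, against adversaries that may use memory and randomness.

**Example 2.2 (Terminating Relations).**

1. For a well-founded Borel relation $\succ$ on $\Sigma$, let $\mathsf{Dec}(\succ)\triangleq\{(s,\nu)\mid\nu\{s'\mid s\succ s'\}=1\}$. It terminates, because a run whose steps all lie in it is almost surely a descending chain.
2. For Borel $V:\Sigma\to[0,\infty)$ and $\eta>0$, let $\mathsf{Rank}(V,\eta)\triangleq\{(s,\nu)\mid\int V\,d\nu\le V(s)-\eta\}$. If $\zeta$ is the index of the first step outside this relation, then $V(X_{n\wedge\zeta})+\eta\,(n\wedge\zeta)$ is a nonnegative supermartingale. So $\mathbb E[\zeta\mid\mathcal F_0]\le V(X_0)/\eta$, and the relation terminates.

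### 2.2 Transitive Closure

Let $\mathsf{Id}\triangleq\{(s,\delta_s)\mid s\in\Sigma\}$, where $\delta_s$ is the point mass at $s$. We write $\mu\Rightarrow\mu'$ if $\mu'$ arises from $\mu$ by letting any portion of the outcomes take one step. Formally, there must be a probability measure $\rho$, concentrated on $R\cup\mathsf{Id}$, whose first marginal is $\mu$ and for which $\mu'=\int\nu\,d\rho(x,\nu)$.

**Definition 2.3 (Transition Invariant).** A set $\Phi\subseteq\Sigma\times\mathcal D(\Sigma)$ is a *transition invariant* of $R$ if $R\subseteq\Phi$ and each $\Phi(s)$ is closed under $\Rightarrow$. The *transitive closure* $R^+$ is the least transition invariant.

Thus $\Phi(s)$ is an outcome assertion that holds after one step from $s$ and is preserved by further optional steps. Checking it involves single steps only, and no limits.

## 3 Disjunctive Termination

For a relation $T$ and $0<p\le1$, let

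$$T^{(p)}\triangleq\{(s,\mu)\mid p\nu\le\mu\text{ for some }\nu\in T(s)\}.$$

In the notation of TOL, this says $\mu\vDash(p\odot T(s))\oplus\top$. A fraction $p$ of the outcomes forms a $T$-step, and the others are unconstrained.

**Theorem 3.1 (Soundness).** *For every $p\in(0,1]$, the following rule is sound:*

$$
\frac{\Phi\text{ is a transition invariant of }R\qquad \Phi\subseteq T_1^{(p)}\cup\dots\cup T_k^{(p)}\qquad T_1,\dots,T_k\text{ terminate}}{R\text{ terminates}}\ \textsf{Disjunctive}
$$

With $p=1$ this is the direct analogue of the classical rule. With $p=1/k$ it covers every mixture $\mu=\sum_iq_i\nu_i$ with $\nu_i\in T_i(s)$, so different outcomes of one execution may use different arguments. As in the classical case, completeness is semantic, with no assertion language fixed.

**Theorem 3.2 (Completeness).** *If $R$ terminates, then $R^+$ is a terminating relation. Hence $\mathsf{Disjunctive}$ applies to every terminating $R$.*

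### 3.1 Approximate Covers

Soundness holds in a stronger form, which allows countably many components and small errors. Define the *defect*

$$e_{T,p}(s,\mu)\triangleq\inf_{\nu\in T(s)}\|(p\nu-\mu)^+\|\in[0,1],$$

where $\|(p\nu-\mu)^+\|=\sup_B\,(p\nu(B)-\mu(B))$ and $\inf\emptyset=1$. The defect vanishes on $T^{(p)}$.

**Theorem 3.3 (Approximate Covers).** *Let $(T_i)_{i\in I}$ be countably many terminating relations, and let $p_i\in(0,1]$. Suppose that for every choice of tolerances $\gamma_i>0$ there is a finite $J\subseteq I$ with*

$$R^+\subseteq\bigcup_{i\in J}\{e_{T_i,p_i}<\gamma_i\}.$$

*Then $R$ terminates.*

Theorem 3.1 is an immediate special case.

**Remark 1 (Limits of the Rule).** The fraction $p$ cannot depend freely on the state. Take the walk on $\mathbb N$ that stops at $0$ and otherwise moves up with probability $2/3$ and down with probability $1/3$. It does not terminate, although every $\mu\in R^+(x)$ gives mass at least $3^{-x}$ to states below $x$.

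Nor can $R^+$ be replaced by the distributions reached after a fixed number of steps. The loop that resamples a fair bit forever has changed its bit with probability $1/2$ after any positive number of steps, and both $\{0\succ1\}$ and $\{1\succ0\}$ are well-founded.

## 4 A Ramsey Theorem for Stopping Times

Fix any filtered probability space $(\Omega,\mathcal F,(\mathcal F_n),P)$. Let $\mathbb S$ be its set of bounded stopping times, and let $(K,d)$ be a compact metric space. Equalities between random variables are understood almost surely.

**Definition 4.1 (Coloring).** A map $f$ from $\mathbb S$ to random variables is *$n$-local* if, for all $B\in\mathcal F_n$,

$$\sigma=\tau\text{ on }B\quad\Longrightarrow\quad f(\sigma)=f(\tau)\text{ on }B.$$

A *coloring* of $(r+1)$-tuples assigns to $n\in\mathbb N$ and $\tau_1,\dots,\tau_r\in\mathbb S$ an $\mathcal F_n$-measurable $K$-valued variable $c(n;\tau_1,\dots,\tau_r)$ that is $n$-local in each $\tau_j$. For $\sigma\in\mathbb S$, the variable $c(\sigma;\tau_1,\dots,\tau_r)$ equals $c(n;\tau_1,\dots,\tau_r)$ on $\{\sigma=n\}$.

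For example, any measurable $K$-valued function of $(X_n,M_{n,\tau})$ is a coloring of pairs.

**Theorem 4.2 (Stochastic Ramsey Theorem).** *For every coloring $c$ there are bounded stopping times $\theta_0<\theta_1<\cdots$ and a $K$-valued random variable $\xi$ such that, almost surely,*

$$\lim_{l\to\infty}\ \sup_{l\le i_0<\dots<i_r}d\big(c(\theta_{i_0};\theta_{i_1},\dots,\theta_{i_r}),\,\xi\big)=0.$$

If $K$ is finite, then almost surely all sufficiently late tuples have color $\xi$. Discarding enough initial terms gives the following.

**Corollary 4.3.** *If $K$ is finite and $\varepsilon>0$, there are bounded stopping times $\theta_0<\theta_1<\cdots$ such that, with probability greater than $1-\varepsilon$, all increasing $(r+1)$-tuples of them have the same color.*

The consistent NT functions of Shmaya and Solan are colorings of pairs, once they are given a fixed color on $\{\tau\le n\}$. So the case $r=1$ is the statement left open in the comment after their Theorem 4.3 [18]. Their Example 4.4 shows that $\varepsilon$ cannot be $0$.

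A classical proof of Ramsey's theorem takes iterated limits along an ultrafilter. Random variables are not compact under convergence in probability, so an arbitrary ultrafilter on $\mathbb S$ does not provide such limits. Our main technical result is that a suitable filter does.

**Theorem 4.4 (Limits along Stopping Times).** *There is a proper filter $\mathcal U$ on $\mathbb S$, containing $\{\tau\mid\tau\ge N\}$ for every $N$, such that for every compact metric space $K$:*

1. *for every adapted $K$-valued sequence $(Z_n)$, the map $\tau\mapsto Z_\tau$ converges in probability along $\mathcal U$;*
2. *for every $n$, every $n$-local map with $\mathcal F_n$-measurable $K$-valued values converges in probability along $\mathcal U$.*

For a single $n$, convergence can be arranged by passing to an $\mathcal F_n$-measurable random subsequence. Doing so creates new stopping times and can destroy convergence at earlier times. The times therefore have to be handled in decreasing order, but there is no last time to start from. Appendix A treats all times at once by a minimality argument.

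## 5 Derived Rules

**Classical Transition Invariants.** Let $\to$ be an ordinary relation on a countable set, with ${\to^+}\subseteq{\succ_1}\cup\dots\cup{\succ_k}$ and each $\succ_i$ well-founded. Put $R=\{(s,\delta_{s'})\mid s\to s'\}$. Every $\mu\in R^+(s)$ is concentrated on $\{s'\mid s\to^+s'\}$, so it gives mass at least $1/k$ to some set $\{s'\mid s\succ_is'\}$. The rule of [16] is thus Theorem 3.1 with $T_i=\mathsf{Dec}(\succ_i)$ and $p=1/k$.

**Lexicographic Ranking Supermartingales [2].** Let $V_1,\dots,V_k:\Sigma\to[0,\infty)$ be Borel. Suppose that every $R$-step has a *level* $\ell$, meaning that in expectation $V_\ell$ drops by at least $1$ and no $V_i$ with $i<\ell$ increases. Adjoin a final state $\bot$ where all $V_i$ vanish. We apply Theorem 3.3 to the relations $\mathsf{Rank}(V_i,1/n)$, each with fraction $1$.

Given tolerances $\gamma_{i,n}$, put $n_k=2$ and choose $n_{k-1},\dots,n_1$ with $2/n_{i-1}\le\min(1/n_i,\gamma_{i,n_i})$. Consider an execution producing $\mu\in R^+(s)$. Let $a_i$ be the probability that it takes a step of level at most $i$, so $a_0=0$ and $a_k=1$. Take the least $i\ge1$ with $a_i\ge2/n_i$. Then $a_{i-1}<\min(1/n_i,\gamma_{i,n_i})$.

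Redirect the execution to $\bot$ at its first step of level below $i$, and call the resulting distribution $\nu$. Then

$$\|(\nu-\mu)^+\|\le a_{i-1}<\gamma_{i,n_i},\qquad \int V_i\,d\nu\le V_i(s)-(a_i-a_{i-1})\le V_i(s)-1/n_i.$$

So the $k$ relations $\mathsf{Rank}(V_i,1/n_i)$ provide the required finite cover.

## 6 Case Studies

### 6.1 A Fair Walk

Consider $\textbf{while } m\ge1\textbf{ do } m:=m+\mathsf{Uniform}[-1,1]$ on $[0,\infty)$. Write $m$ for the value in $s$ and $m'$ for the value in an outcome. For non-final $s$, let

$$\Phi(s)\triangleq\Big\{\mu\ \Big|\ \int m'\,d\mu=m\ \text{ and }\int|m'-m|\,d\mu\ge\tfrac12\Big\}.$$

One step establishes both conditions. Further steps preserve the first, and preserve the second by Jensen's inequality.

Given $\mu\in\Phi(s)$, let $\lambda=\mu|_{m'<m}+\frac12\mu|_{m'\ge m}$. Its mass lies in $[\frac12,1]$, and $\int(m'-m)\,d\lambda=-\frac14\int|m'-m|\,d\mu\le-\frac18$. Its normalization $\nu$ therefore satisfies

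$$\tfrac12\nu\le\mu\qquad\text{and}\qquad\int m'\,d\nu\le m-\tfrac18.\tag{2}$$

Theorem 3.1 applies with $\mathsf{Rank}(m,\frac18)$ and $p=\frac12$. A linear ranking function suffices even though the expected running time is infinite.

### 6.2 Copying and Unbounded Choice

For program (1) take $\Sigma=[0,\infty)^2$ and $m=\min(x,y)$. The same $\Phi$ is a transition invariant, and we obtain $\nu$ as in (2). We use the components $T_x=\mathsf{Rank}(x,\frac18)$ and $T_y=\mathsf{Rank}(y,\frac18)$, each with all the fractions $1/n$.

Given tolerances $\gamma_{x,n}$ and $\gamma_{y,n}$, fix $n$ with $1/n<\min(\gamma_{x,2},\gamma_{y,2})$. Split $\nu=\nu_x+\nu_y$, where $\nu_x$ is the part on which $x\le y$.

- Suppose both parts have mass at least $2/n$. After normalization, one of them gives $m'$ mean at most $m-\frac18$, so it is a step of $T_x$ or $T_y$. Hence $(s,\mu)\in T_x^{(1/n)}\cup T_y^{(1/n)}$.
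- Otherwise one part, say $\nu_y$, has mass $q<2/n$. Then $\nu_x+q\,\delta_{(0,0)}\in T_x(s)$, so $e_{T_x,1/2}(s,\mu)\le q/2<\gamma_{x,2}$.

By Theorem 3.3, program (1) terminates.

## 7 Related Work

**Transition Invariants and Outcome Logics.** The classical rule is due to Podelski and Rybalchenko [16], with a precursor for transitive unions in Geser's thesis [9]. We are not aware of an earlier version for almost sure termination. Our relations are a measurable form of probabilistic abstract reduction systems [5], and $\Rightarrow$ follows the weak transitions of probabilistic automata [17]. We take the use of $\oplus\top$ for partial descriptions of outcomes from Outcome Logic, as presented in [13]. A logic of this kind for combined probability and nondeterminism appears in [21].

**Probabilistic Termination.** Supermartingale rules handle infinite expected running times [15], and complete rules are known for termination [14] and for $\omega$-regular properties [1]. These certificates are functions of a single state. Modular rules [2, 11] combine such certificates under conditions on how one behaves while another decreases. The components of Theorem 3.1 need no such conditions. The role of $p$ resembles the zero–one law of Hart, Sharir and Pnueli [10], except that our fraction of the outcomes has only to make progress, not to terminate.

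**Stochastic Ramsey Theory.** Shmaya and Solan [18] proved that consecutive pairs can be made monochromatic on any filtered space. The case $p=1$ of Theorem 3.1 can be deduced from their result. Our proof for general $p$ passes to a sparse subsequence, which is possible because all pairs are controlled. Xu [20] proved the all-pairs statement, with finitely many colors, in the setting of countable Markov chains. These are the two versions recorded in the recent work of Simon, Solan and Tomkowicz [19, §3.8].

Our proof borrows several standard devices: random subsequences [12], stopping inside events that occur infinitely often [3, 18], pasting along measurable partitions as in conditional set theory [8], and the ultrafilter proof of Ramsey's theorem. The new step is the minimal tower argument of Appendix A.3.

## 8 Conclusion

Disjunctive termination arguments remain sound and complete in the presence of probability and unbounded demonic choice, and they need only account for a fraction of the outcomes. The underlying Ramsey theorem holds for arbitrary filtrations and all arities. We have not treated angelic choice or weights from general semirings. Another next step is automation, where components would be added one at a time in response to counterexamples, as in classical termination provers.

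# Appendix

## A Proof of the Stochastic Ramsey Theorem

Events are identified up to null sets. Every family of events then has a supremum and an infimum, each attained on a countable subfamily. In particular,

$$U_i\cup V_j=\Omega\text{ for all }i,j\quad\Longrightarrow\quad(\inf_iU_i)\cup(\inf_jV_j)=\Omega.\tag{3}$$

We use $\wedge,\neg,\to,\leftrightarrow$ for the Boolean operations on events, and apply them pointwise to event-valued maps.

### A.1 Recurrent Sequences

A sequence $A=(A_n)$ with $A_n\in\mathcal F_n$ is *recurrent* if $\limsup_nA_n=\Omega$. By Zorn's lemma, fix a maximal family $\mathfrak A$ of recurrent sequences that contains the constant sequence $\Omega$ and is closed under $\wedge$. Write $A_\tau\triangleq\bigcup_n(A_n\cap\{\tau=n\})$.

**Lemma A.1.** *For any events $Z_n\in\mathcal F_n$ there are events $D_n\in\mathcal F_n$ and $D$ such that $\mathbf 1_{D_n}\to\mathbf 1_D$ almost surely and $(Z_n\leftrightarrow D_n)_n\in\mathfrak A$.*

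*Proof.* Let $D=\inf_{A\in\mathfrak A}\limsup_n(A_n\cap Z_n)$ and $D_n=\{P(D\mid\mathcal F_n)>\frac12\}$. The convergence is Lévy's zero–one law.

For $A,A'\in\mathfrak A$, recurrence of $A\wedge A'$ gives

$$\limsup_n(A'_n\cap Z_n)\cup\limsup_n(A_n\setminus Z_n)=\Omega.$$

Taking the infimum over $A'$ shows that $A_n\setminus Z_n$ occurs infinitely often outside $D$. On $D$, the event $A_n\cap Z_n$ occurs infinitely often by definition. So $A\wedge(Z_n\leftrightarrow D_n)_n$ is recurrent for every $A\in\mathfrak A$, and maximality gives the claim. ∎

### A.2 Grills

A *predicate* is a map $\varphi$ from $\mathbb S$ to events. Predicates are ordered pointwise, and events are regarded as constant predicates. A predicate is $m$-local if its indicator is. Note that $(m+1)$-local implies $m$-local. An *$m$-test* is an $m$-local predicate with values in $\mathcal F_m$. The *pasting* of predicates $\varphi_i$ along a countable partition $(B_i)$ of $\Omega$ is the predicate that agrees with $\varphi_i$ on $B_i$.

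An *$m$-grill* is a set $\mathcal G$ of $m$-local predicates such that:

- **(G1)** $\Omega\in\mathcal G$, and $\mathcal G$ is upward closed among $m$-local predicates.
- **(G2)** $\mathcal G$ is closed under pasting along countable $\mathcal F_m$-measurable partitions.
- **(G3)** For every $\varphi\in\mathcal G$ and $m$-test $\alpha$, there is $B\in\mathcal F_m$ with $\varphi\wedge(\alpha\leftrightarrow B)\in\mathcal G$.

The *value* of an $m$-local predicate is

$$[\varphi]_{\mathcal G}\triangleq\sup\{B\in\mathcal F_m\mid(B\to\varphi)\in\mathcal G\}.$$

By (G1) and (G2), an event $B\in\mathcal F_m$ satisfies $(B\to\varphi)\in\mathcal G$ iff $B\subseteq[\varphi]_{\mathcal G}$. In particular, $\varphi\in\mathcal G$ iff $[\varphi]_{\mathcal G}=\Omega$. Values are monotone in $\varphi$. They are also *local*: if $\varphi$ and $\psi$ agree on $B\in\mathcal F_m$, then so do their values.

**Lemma A.2.** *The intersection of a nonempty downward directed family $(\mathcal G_i)$ of $m$-grills is an $m$-grill.*

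*Proof.* Only (G3) needs an argument. Let $\varphi$ lie in the intersection and let $\alpha$ be an $m$-test. Put $U_i=[\varphi\wedge\alpha]_{\mathcal G_i}$ and $V_i=[\varphi\wedge\neg\alpha]_{\mathcal G_i}$. By (G3), $U_i\cup V_i=\Omega$. By directedness, $U_i\cup V_j=\Omega$ for all $i,j$.

Let $B=\inf_iU_i$. By (3), $B\subseteq U_i$ and $\neg B\subseteq V_i$ for every $i$. Locality of values then gives $\varphi\wedge(\alpha\leftrightarrow B)\in\mathcal G_i$ for every $i$. ∎

For a predicate $\varphi$, $A\in\mathfrak A$, $N\in\mathbb N$ and $\varepsilon>0$, define

$$W(\varphi,A,N,\varepsilon)\triangleq\{\tau\in\mathbb S\mid\tau\ge N\text{ and }P(\varphi(\tau)\cap A_\tau)>1-\varepsilon\}.$$

Let $\mathcal B_m$ be the set of $m$-local $\varphi$ for which all of these sets are nonempty. Then $\mathcal B_{m+1}\subseteq\mathcal B_m$.

**Lemma A.3.** *$\mathcal B_m$ is an $m$-grill.*

*Proof.* Since $\mathfrak A$ is closed under $\wedge$, Lemma A.2 lets us fix one $A$ and quantify over $N$ and $\varepsilon$ only. Condition (G1) holds because $A$ is recurrent: stop at the first $n\ge N$ at which $A_n$ occurs, truncated at a large constant.

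For the other conditions, note that finitely many bounded stopping times $\tau_i\ge m$ can be pasted along an $\mathcal F_m$-measurable partition $(B_i)$. The result $\tau$ is a bounded stopping time. On $B_i$ we have $A_\tau=A_{\tau_i}$, and $\psi(\tau)=\psi(\tau_i)$ for every $m$-local $\psi$.

For (G2), choose $L$ cells of the partition with total probability above $1-\varepsilon/2$. For each of them take $\tau_i\in W(\varphi_i,A,\max(N,m),\varepsilon/2L)$. Paste these, using any one of them on the remaining cells.

For (G3), choose $\tau_k\in W(\varphi,A,\max(k,m),2^{-k})$ and let $B=\limsup_k\alpha(\tau_k)\in\mathcal F_m$. Given $N$, let $\iota$ be the least $k\ge N$ at which $\alpha(\tau_k)\leftrightarrow B$ holds. It is $\mathcal F_m$-measurable and almost surely finite. Choose $L\ge N$ with $P(\iota>L)<2^{-N}$, and set $\tau=\tau_{\iota\wedge L}\ge N$. The event $\varphi(\tau)\cap(\alpha(\tau)\leftrightarrow B)\cap A_\tau$ fails with probability at most

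$$2^{-N}+\sum_{k\ge N}2^{-k}=3\cdot2^{-N}.$$

Since $N$ is arbitrary, (G3) follows. ∎

### A.3 Minimal Towers

A *tower* is a sequence $\mathcal G_0\supseteq\mathcal G_1\supseteq\cdots$ in which each $\mathcal G_m$ is an $m$-grill. Order towers by componentwise inclusion. By Lemma A.2, the intersection of a chain of towers is a tower. By Zorn's lemma, there is a minimal tower $(\mathcal H_m)$ below $(\mathcal B_m)$.

We first show that any condition at time $m$ can be enforced by a condition at time $m+1$.

**Lemma A.4 (Lifting).** *For every $\varphi\in\mathcal H_m$ there is $\psi\in\mathcal H_{m+1}$ such that $\psi'\wedge\varphi\in\mathcal H_m$ for all $\psi'\in\mathcal H_{m+1}$ with $\psi'\le\psi$.*

*Proof.* Write $v(\chi)=[\chi\wedge\varphi]_{\mathcal H_m}$. Call $B\in\mathcal F_m$ *good* if it has a witness $\psi\in\mathcal H_{m+1}$, meaning that $B\subseteq v(\psi')$ for all $\psi'\le\psi$ in $\mathcal H_{m+1}$. We must show that $\Omega$ is good.

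*Step 1: there is a largest good event $G$.* The empty event is good, and so is every $\mathcal F_m$-measurable subset of a good event. It therefore suffices to treat a countable disjoint union of good events $B_i$ with witnesses $\psi_i$. Let $\psi\in\mathcal H_{m+1}$ agree with $\psi_i$ on $B_i$ and with $\Omega$ elsewhere. Take $\psi'\le\psi$ in $\mathcal H_{m+1}$. The predicate that agrees with $\psi'$ on $B_i$ and with $\psi_i$ elsewhere lies in $\mathcal H_{m+1}$ and is below $\psi_i$. Locality of values gives $B_i\subseteq v(\psi')$. So $\psi$ is a witness for the union.

*Step 2: below every $\psi\in\mathcal H_{m+1}$ there is $\psi'\in\mathcal H_{m+1}$ with $v(\psi')\subseteq G$.* Let $C$ be the infimum of $v(\psi')$ over all $\psi'\le\psi$ in $\mathcal H_{m+1}$. It is good, so $C\subseteq G$. Write $C=\bigcap_jv(\psi_j)$ for countably many such $\psi_j$. Let $\psi'$ agree with $\psi$ on $C$, and with $\psi_j$ on the event that $j$ is the first index at which $v(\psi_j)$ fails. Then $\psi'\in\mathcal H_{m+1}$ and $\psi'\le\psi$. By locality, $v(\psi')\subseteq C$.

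*Step 3: minimality.* Let

$$\mathcal G=\{\chi\in\mathcal H_m\mid v(\chi')\subseteq G\text{ for some }\chi'\le\chi\text{ in }\mathcal H_m\}.$$

By Step 2 it contains $\mathcal H_{m+1}$, and hence $\Omega$. It is upward closed. It satisfies (G2) by pasting the predicates $\chi'$. It satisfies (G3) by applying (G3) for $\mathcal H_m$ to $\chi'$, since $v$ is monotone.

Replacing $\mathcal H_m$ by $\mathcal G$ thus gives a tower, so $\mathcal G=\mathcal H_m$ by minimality. In particular some $\chi'\le\varphi$ in $\mathcal H_m$ has $v(\chi')\subseteq G$. But $v(\chi')=[\chi']_{\mathcal H_m}=\Omega$, so $G=\Omega$. ∎

**Lemma A.5.** *$\mathcal H_0$ is closed under $\wedge$.*

*Proof.* Let $\varphi_0\in\mathcal H_0$. Obtain $\varphi_{m+1}\in\mathcal H_{m+1}$ from $\varphi_m$ by Lemma A.4, and put

$$\mathcal G_m=\{\chi\in\mathcal H_m\mid\chi\wedge\varphi_m\in\mathcal H_m\}.$$

Each $\mathcal G_m$ inherits (G1)–(G3) from $\mathcal H_m$. Let $\chi\in\mathcal G_{m+1}$. Then $\chi\wedge\varphi_{m+1}$ lies in $\mathcal H_{m+1}$ and is below $\varphi_{m+1}$, so $\chi\wedge\varphi_{m+1}\wedge\varphi_m\in\mathcal H_m$. By (G1), $\chi\in\mathcal G_m$.

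So $(\mathcal G_m)$ is a tower, and minimality gives $\mathcal G_0=\mathcal H_0$. That is, $\chi\wedge\varphi_0\in\mathcal H_0$ for all $\chi\in\mathcal H_0$. ∎

### A.4 Proof of Theorem 4.4

The sets $W(\varphi,A,N,\varepsilon)$ with $\varphi\in\mathcal H_0$ are nonempty, because $\mathcal H_0\subseteq\mathcal B_0$. They are downward directed, because $\mathcal H_0$ and $\mathfrak A$ are closed under $\wedge$. Let $\mathcal U$ be the filter they generate.

Suppose first that $K=\{0,1\}$. For part 2, the map is an $n$-test $\alpha$. By (G3) there is $B\in\mathcal F_n$ with $(\alpha\leftrightarrow B)\in\mathcal H_n\subseteq\mathcal H_0$. Hence $P(\alpha(\tau)\mathbin\triangle B)\to0$ along $\mathcal U$.

For part 1, take $D_n$, $D$ and $A=(Z_n\leftrightarrow D_n)_n$ from Lemma A.1. Every $\tau\in W(\Omega,A,N,\varepsilon)$ satisfies

$$P(Z_\tau\mathbin\triangle D)\le\varepsilon+P\Big(\bigcup_{n\ge N}D_n\mathbin\triangle D\Big),$$

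and the right side can be made arbitrarily small.

For general $K$, let $f$ be the map in question. Partition $K$ into finitely many Borel cells of diameter below $\varepsilon$, and apply the two-valued case to each cell. This gives a member of $\mathcal U$ on which any two values $f(\sigma)$, $f(\tau)$ lie in the same cell with probability above $1-\varepsilon$. So $f$ is Cauchy in probability along $\mathcal U$. The $K$-valued random variables are complete for convergence in probability, so $f$ converges. ∎

### A.5 Proof of Theorem 4.2

Put $c_r=c$, and for $j=r,\dots,1$ define

$$c_{j-1}(n;\tau_1,\dots,\tau_{j-1})\triangleq\lim_{\tau\to\mathcal U}c_j(n;\tau_1,\dots,\tau_{j-1},\tau).$$

Limits in probability preserve $\mathcal F_n$-measurability and locality in the remaining arguments, so Theorem 4.4(2) applies at every stage. The sequence $(c_0(n))_n$ is adapted. By Theorem 4.4(1), $\xi\triangleq\lim_{\tau\to\mathcal U}c_0(\tau)$ exists.

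We choose the $\theta_l$ recursively. Let $N$ bound the stopping times chosen so far. Pick $\theta_l>N$ such that the following hold outside an event of probability at most $2^{-l}$:

- $d(c_0(\theta_l),\xi)\le2^{-l}$;
- for all $n\le N$, $1\le j\le r$ and $i_1<\dots<i_{j-1}<l$,
$$d\big(c_j(n;\theta_{i_1},\dots,\theta_{i_{j-1}},\theta_l),\ c_{j-1}(n;\theta_{i_1},\dots,\theta_{i_{j-1}})\big)\le2^{-l}.$$

These are finitely many requirements, so the stopping times that meet them form a member of $\mathcal U$. By Borel–Cantelli, almost surely they hold for all $l$ beyond some $l_0$. For $l_0\le i_0<\dots<i_r$, take $n=\theta_{i_0}$ in the second requirement. The triangle inequality gives

$$d\big(c(\theta_{i_0};\theta_{i_1},\dots,\theta_{i_r}),\xi\big)\le\sum_{j=0}^r2^{-i_j}\le2^{1-i_0}.\qquad∎$$

## B Soundness and Completeness

We use the following standard facts about standard Borel spaces (see [4, Ch. 7]).

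- Analytic sets are universally measurable. They are closed under countable unions and intersections, and under Borel images and preimages.
- If $A$ is analytic, then so is $\{\rho\mid\rho(A)=1\}$.
- An analytic subset of a product has a universally measurable selector on its projection (Jankov–von Neumann).

Densities and disintegrations are taken jointly measurable in their parameters. Each set $\{e_{T,p}<\gamma\}$ is analytic, so defects are universally measurable.

**Lemma B.1.** *Suppose that all steps of a process lie in $R\cup\mathsf{Id}$ almost surely, and let $\tau$ be a bounded stopping time. Then $(X_n,M_{n,\tau})\in R^+$ almost surely on the event that $\tau>n$ and the $n$th step lies in $R$.*

*Proof.* Let $Y_j=X_{\tau\wedge j}$ and $N_j=\mathrm{Law}(Y_{j+1}\mid\mathcal F_j)$. Then $(Y_j,N_j)\in R\cup\mathsf{Id}$ almost surely. For $j>n$, let $\rho_j$ be the conditional law of $(Y_j,N_j)$ given $\mathcal F_n$. It is almost surely concentrated on $R\cup\mathsf{Id}$. By the tower property it witnesses

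$$\mathrm{Law}(Y_j\mid\mathcal F_n)\Rightarrow\mathrm{Law}(Y_{j+1}\mid\mathcal F_n).$$

On the stated event, this chain starts at $M_{n,n+1}\in R(X_n)$. It reaches $M_{n,\tau}$ because $\tau$ is bounded. ∎

The next lemma shows that a process cannot keep imitating a terminating relation on a fraction of its outcomes. The idea is to reweight the process toward that fraction. Each reweighting may multiply errors by $1/p$, so we first pass to a subsequence on which the errors shrink faster.

**Lemma B.2 (Reweighting).** *Let $T$ terminate and let $p\in(0,1]$. For every process, the event*

$$H=\Big\{\lim_{i\to\infty}\ \sup_{j>i}\ e_{T,p}(X_i,M_{i,j})=0\Big\}$$

*has probability $0$.*

*Proof.* Suppose $P(H)=5\eta>0$, and put $\varepsilon_l=\eta(p/2)^{l+1}$. For fixed $l$, the events

$$\{P(H\mid\mathcal F_n)>\tfrac12\}\cap\Big\{\sup_{j>n}e_{T,p}(X_n,M_{n,j})<\varepsilon_l\Big\}\in\mathcal F_n$$

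converge to $H$ in probability. Choose $n_0<n_1<\cdots$ so that the event $G_l$ obtained at $n=n_l$ satisfies $P(G_l\mathbin\triangle H)\le\varepsilon_l$.

Write $Y_l=X_{n_l}$ and $\mu_l=M_{n_l,n_{l+1}}$. On $G_l$, select an $\mathcal F_{n_l}$-measurable $\nu_l$ with

$$\nu_l\in T(Y_l)\qquad\text{and}\qquad\|(p\nu_l-\mu_l)^+\|<\varepsilon_l.\tag{4}$$

Elsewhere let $\nu_l=\delta_{Y_l}$. Let $g_l:\Sigma\to[0,1/p]$ be the density of $\nu_l\wedge(\mu_l/p)$ with respect to $\mu_l$. On $G_l$ we have $\int g_l\,d\mu_l\ge1-\varepsilon_l/p$.

Put $S_l=(Y_l,\mathbf 1_{G_l},\mu_l,\nu_l)$, and let $k_l$ be the conditional law of $S_{l+1}$ given the history $S_0,\dots,S_l$. Its first marginal is $\mu_l$ almost surely. So there is a Borel set $\Gamma_l$ of histories, corresponding to $G_l$ up to a null set, on which (4) and this marginal identity hold everywhere.

We construct a new process by the Ionescu-Tulcea theorem. It starts *live*, with the law of $S_0$. When it is live with history in $\Gamma_l$, it does one of two things:

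- With the subprobability $g_l(y')\,k_l(ds')$, where $y'$ is the first component of $s'$, it appends $s'$ to its history, moves to $y'$ and stays live.
- With the remaining probability, it moves according to the nonnegative measure $\nu_l-g_l\mu_l$ and dies.

In all other situations it stays in its current state forever and is dead from then on. When it is live with history in $\Gamma_l$, its next state has law exactly $\nu_l$, so that step lies in $T$.

Let $a_L$ be the probability that it is live at time $L$ with history in $\Gamma_L$. In terms of the original process,

$$a_L=\mathbb E[Z_L\mathbf 1_{G_L}],\qquad\text{where }Z_L=\prod_{l<L}\mathbf 1_{G_l}\,g_l(Y_{l+1})\le p^{-L}.$$

Conditioning on $\mathcal F_{n_L}$ gives $\mathbb E[Z_{L+1}]\ge a_L-\varepsilon_L/p$. Also $Z_{L+1}$ vanishes outside $G_L$, and $P(G_L\setminus G_{L+1})\le2\varepsilon_L$. Therefore

$$a_{L+1}\ge a_L-\varepsilon_L/p-2\varepsilon_Lp^{-L-1}\ge a_L-3\eta\,2^{-L-1}.$$

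Since $a_0\ge4\eta$, we get $a_L\ge\eta$ for all $L$. The events defining the $a_L$ decrease, so with probability at least $\eta$ all steps of the new process lie in $T$. This contradicts termination of $T$. ∎

**Proof of Theorems 3.3 and 3.1.** Suppose that for some process, the event $D$ that all steps lie in $R$ has positive probability. Stop the process at the first time its step is outside $R$. Its steps now lie in $R\cup\mathsf{Id}$, and on $D$ they still lie in $R$.

Apply Theorem 4.2 with $K=[0,1]^I$ to the coloring

$$c(n;\tau)=\big(e_{T_i,p_i}(X_n,M_{n,\tau})\big)_{i\in I}.$$

This gives stopping times $\theta_l$ and a limit $\xi=(\xi_i)_{i\in I}$. The sequence $(X_{\theta_l})$ is a process for the filtration $(\mathcal F_{\theta_l})$, and its conditional laws are the $M_{\theta_l,\theta_j}$. Lemma B.2, applied to this process, shows that every $\xi_i$ is almost surely positive.

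Choose $\gamma_i>0$ with $\sum_iP(\xi_i\le\gamma_i)<P(D)$, and let $J$ be the finite set given by the hypothesis. With positive probability, $D$ occurs and $\xi_i>\gamma_i$ for all $i$. On this event, for all large $l$,

$$e_{T_i,p_i}(X_{\theta_l},M_{\theta_l,\theta_{l+1}})>\gamma_i\qquad\text{for every }i\in J.$$

By Lemma B.1, the pair $(X_{\theta_l},M_{\theta_l,\theta_{l+1}})$ lies in $R^+$ almost surely on $D$. This contradicts the choice of $J$, and proves Theorem 3.3.

Theorem 3.1 follows because $R^+\subseteq\Phi$ and $e_{T_i,p}$ vanishes on $T_i^{(p)}$. ∎

**Proof of Theorem 3.2.** A pair $(s,\mu)$ lies in $R^+$ iff it has a *witness* $(\mu_0,\rho_1,\dots,\rho_N)$, where $N\ge0$, $\mu_0\in R(s)$, and the $\rho_l$ justify a chain $\mu_0\Rightarrow\dots\Rightarrow\mu$. The set of pairs together with their witnesses is analytic. So $R^+$ is analytic, and witnesses can be selected universally measurably.

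Suppose that some process $(X_n)$ has all its steps in $R^+$ with positive probability. Let $U_n$ be the selected witness for the $n$th step, or a dummy value if there is none. We build a new process in rounds, starting from the law of $X_0$.

In round $n$, draw $U_n$ from its conditional law given $X_0,U_0,\dots,X_n$. If it is the dummy, stay in place forever. Otherwise move according to $\mu_0$. Then, for $l=1,\dots,N$, draw a distribution from $\rho_l$ conditioned on the current state, and move according to it. The state at the end of the round plays the role of $X_{n+1}$. Given the past, it has exactly the distribution witnessed by $U_n$. So the sequence $(X_n,U_n)$ has its original law up to the first dummy, and with positive probability no dummy occurs.

Include each drawn distribution in the filtration just before the move that uses it. Almost surely every move is then a step in $R\cup\mathsf{Id}$, and every round without a dummy begins with a step in $R$. Steps outside $R$ do not change the state. Observing the process only at the successive times of its $R$-steps therefore gives a process whose steps all lie in $R$ with positive probability. So $R$ does not terminate.

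Hence $R^+$ terminates whenever $R$ does, and the rule applies with $\Phi=T_1=R^+$. ∎
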